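\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\PP{{\mathbf P}}

\begin{document}

\title{Linear sections of Grassmann varieties with maximal Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the maximal Krull dimension of a section of the Grassmann variety $G(l,m)$ by a linear space of given dimension, for all $l$ and $m$ and over any field. Hansen, Johnsen and Ranestad found such a formula for $l=2$. We also classify the subvarieties whose linear span is as small as their dimension allows. They are special Schubert cycles or hyperplane sections of sub-Grassmannians. We apply this to the higher weights of Grassmann codes, and we show that for $l\ge3$ the optimal Schubert unions cannot in general be found by filling up layers, as they can for $l=2$.
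\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $m$ over a field $F$, and let $G(l,m)\subset\PP(\wedge^lV)=\PP^{k-1}$, with $k=\binom ml$, be the Grassmann variety of its $l$-dimensional subspaces. By duality we may assume $1\le l\le m-l$. For $1\le K\le k$, let $d(K)$ be the largest Krull dimension of a section of $G(l,m)$ by a linear space $\PP^{K-1}$.

Hansen, Johnsen and Ranestad \cite[Section 7]{HJR} used Borel's fixed point theorem to show that $d(K)$ is attained by a union of Schubert cycles. For $l=2$ they went on to compute $d(K)$ \cite[Theorem 7.2]{HJR}, by comparing two explicit cycles of each dimension. In this paper we compute it for every $l$. For $d,t\ge1$ write $d=st-e$ with $0\le e<t$, and put
\[
\gamma_t(d)=\binom{s+t}{s}-\binom{s+e-1}{s}.
\]
Our main result, Theorem \ref{main}, says that $d(K)$ is the largest $d\le l(m-l)$ with $C(d)\le K$, where $C(0)=1$ and
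\begin{equation}\label{formula}
C(d)=\min\Big\{\gamma_t(d)\ \Big|\ t=m-l\ \text{ or }\ \frac{d}{m-l}\le t\le l\Big\}.
\end{equation}
When $m\ge4l$, two values of $t$ are enough, just as for $l=2$. This is false for $m=3l$ and large $l$. We also find all $d$-dimensional subvarieties that span only a $\PP^{C(d)-1}$.

Over $F_q$ one may count rational points instead. This is the problem of finding the higher weights of the Grassmann code $C(l,m)$. The first and last $m-l+1$ weights are known from \cite{N}, \cite{GL} and \cite{HJR}. The case $l=2$ is treated in \cite{GPP} and, on the basis of Patil's thesis, in \cite{GJPP}. Optimal Schubert unions for $l=3$ are studied in \cite{HJR2}, which also contains a conjecture for general $l$. For large $q$ our results give the order of magnitude of the maximal number of points for every $K$, and its exact value when $K$ is one of the numbers $C(d)$. We do not find the exact value for the other $K$. The conjecture of \cite{HJR} that Schubert unions compute all higher weights is neither used nor proved here.

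In Section \ref{basic} we translate Schubert cycles into partitions. Section \ref{estimates} contains the main work, a series of lower bounds for the number of partitions inside a given one. In Section \ref{minimal} we deduce which Schubert cycles have the smallest span. In Section \ref{Krull} we pass to arbitrary linear sections and prove the classification. Section \ref{codes} treats codes and optimal Schubert unions.

\section{Schubert cycles and partitions}\label{basic}

In this section we fix notation and recall some standard facts, see \cite[Section 2]{HJR}.

Fix a complete flag in $V$. We identify the Pl\"ucker index $a_1<\dots<a_l$ with the partition $\lambda=(a_l-l,\dots,a_1-1)$. Its diagram fits in the $l\times(m-l)$ box, that is, it has at most $l$ rows and $m-l$ columns. For $X\subset G(l,m)$, let $L(X)\subset\wedge^lV$ be the span of the cone over $X$. We call $\dim L(X)$ the \emph{spanning dimension} of $X$.

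The Schubert cycle $S_\lambda$ has Krull dimension $|\lambda|$ and spanning dimension
\[
c(\lambda)=\#\{\mu\mid\mu\subset\lambda\}.
\]
It is the scheme-theoretic intersection of $G(l,m)$ with its span \cite{Ho}. A \emph{grid} is a set $I$ of partitions in the box which is closed under passing to subpartitions. The Schubert union $S_I=\bigcup_{\lambda\in I}S_\lambda$ has spanning dimension $|I|$. As a set it is the intersection of $G(l,m)$ with its span, and it has $g_I(q)=\sum_{\lambda\in I}q^{|\lambda|}$ points over $F_q$. We write $[\lambda]$ for the grid of $S_\lambda$.

Let $\lambda'$ be the conjugate of $\lambda$, so that $\lambda$ has $\lambda_1'$ rows and $c(\lambda')=c(\lambda)$. Let $\bar\lambda$ be $\lambda$ without its first row, let $\lambda|_z$ consist of its first $z$ columns, and put $\lambda^-=\lambda|_{\lambda_1-1}$. Separating the $\mu\subset\lambda$ with $\mu_1=\lambda_1$ from the others gives
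\begin{equation}\label{rec}
c(\lambda)=c(\bar\lambda)+c(\lambda^-)\qquad(\lambda\neq\emptyset).
\end{equation}
We use the abbreviations
\[
N(s,t)=\binom{s+t}{s},\qquad h_s(x)=\frac{x(x+1)\cdots(x+s-1)}{s!},
\]
where $x$ is real. Thus $h_s(e)=N(s,e-1)$ for integers $e\ge1$.

\begin{defn}
For $d=st-e$ with $0\le e<t$, let $\rho_t(d)=(t^{s-1},t-e)$, so that
\[
c(\rho_t(d))=N(s,t)-h_s(e)=\gamma_t(d).
\]
A partition, or its Schubert cycle, is \emph{special} if the partition or its conjugate is one of the $\rho_t(d)$.
\end{defn}

The special partitions are those of the form $(t^i,r)$ or $(t^i,(t-1)^j)$. In particular, if $\lambda_1=\lambda_2$ and $\bar\lambda$ is special, then $\lambda$ is special.

A \emph{sub-Grassmannian} is a set $\{W\mid V_1\subset W\subset V_2\}$. The cycle of $\rho_t(d)$ lies in a sub-Grassmannian $G(s,s+t)$. There it consists of the subspaces that meet a fixed space of dimension $t+1-e$ non-trivially. The conjugate partitions give the dual conditions.

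\section{Lower bounds for the spanning dimension}\label{estimates}

In this section we compare $c(\lambda)$ with the value for a rectangle of the same width. If $\lambda_1=b$, we put
\[
D_s(\lambda)=N(s,b)-c(\lambda).
\]
Then \eqref{rec} reads
\begin{equation}\label{recD}
D_s(\lambda)=D_s(\lambda^-)+\big(N(s-1,b)-c(\bar\lambda)\big),
\end{equation}
and the last term is $D_{s-1}(\bar\lambda)$ if $\lambda_2=b$.

\subsection{A linear bound}

The first lemma is a form of the theorems of Macaulay and Kruskal--Katona with a real parameter, as in Lov\'asz's version. Its proof follows the idea of Frankl \cite{Fr}.

\begin{lemma}\label{KK}
Let $s\ge1$ and $\mu_1\le b$, and let $x\in[0,b]$ be real. If $c(\mu)\ge N(s,b)-h_s(x)$, then
\[
c((b,\mu))\ge N(s+1,b)-h_{s+1}(x).
\]
If the first inequality is strict, so is the second.
\end{lemma}

\begin{proof}
Put $\phi_s(b,x)=N(s,b)-h_s(x)\ge0$ and $x'=\max(x-1,0)$. We prove at the same time that, for $b\ge1$, the hypothesis implies
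\begin{equation}\label{shadow}
c(\mu|_{b-1})\ge\phi_s(b-1,x').
\end{equation}
If $0<x<1$, then $0<h_s(x)<1$, so the hypothesis also holds with $x=0$. We may therefore assume $x=0$ or $x\ge1$. Then $\phi_{s+1}(b,x)=\phi_s(b,x)+\phi_{s+1}(b-1,x')$ for all $s\ge1$.

For fixed $s$, the lemma follows from \eqref{shadow} by induction on $b$. Indeed, $b=0$ is trivial, and $c((b,\mu))=c(\mu)+c((b-1,\mu|_{b-1}))$.

We prove \eqref{shadow} by induction on $s$. For $s=1$ it says $c(\mu|_{b-1})\ge b-x'$, which is clear both for $\mu_1=b$ and for $\mu_1<b$. Let $s\ge2$. If $c(\mu)-c(\mu|_{b-1})\le\phi_{s-1}(b,x)$, we are done. Otherwise $\mu_1=b$ and $c(\bar\mu)>\phi_{s-1}(b,x)$. By \eqref{shadow} for $s-1$ we get $c(\bar\mu|_{b-1})\ge\phi_{s-1}(b-1,x')$. The lemma for $s-1$, applied to $\bar\mu|_{b-1}$, now gives \eqref{shadow}.
\end{proof}

\begin{lemma}\label{linear}
Let $b,s\ge1$, let $\lambda$ fit in the $b\times b$ box, and put $e=sb-|\lambda|$, which may have either sign. Then
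\[
c(\lambda)\ge N(s,b)-\frac esN(s-1,b).
\]
\end{lemma}

\begin{proof}
Let $\Phi_b$ be the piecewise linear function with $\Phi_b(sb)=N(s,b)$ for $s\ge0$. Its slope on $[(s-1)b,sb]$ is $N(s-1,b)/s=N(s,b-1)/b$. This is non-decreasing in $s$, so $\Phi_b$ is convex, and it suffices to show $c(\lambda)\ge\Phi_b(|\lambda|)$.

We use induction on $b+|\lambda|$. For $|\lambda|\le b$ the claim is $c(\lambda)\ge|\lambda|+1$, which is clear. Otherwise choose $s\ge2$ with $0\le e<b$. After conjugation we may assume $\lambda_1\ge\lambda_1'$.

Suppose $\lambda_1=b$. Write $\frac e{s-1}N(s-2,b)=h_{s-1}(x)$ with $x\ge0$. Then $x\le b$, because $h_{s-1}(b)=\frac b{s-1}N(s-2,b)$. The induction hypothesis for $\bar\lambda$ and Lemma \ref{KK} give
\[
D_s(\lambda)\le h_s(x)\le\frac{b+s-1}{s}\,h_{s-1}(x)=\frac esN(s-1,b).
\]

Suppose $\lambda_1<b$. Then $\lambda$ fits in the $(b-1)\times(b-1)$ box, so $s<b$ and $c(\lambda)\ge\Phi_{b-1}(|\lambda|)$. The linear piece of $\Phi_b$ on $[(s-1)b,sb]$ meets $\Phi_{b-1}$ at $s(b-1)$. Its slope lies between the slopes $N(s-1,b-1)/s$ and $N(s,b-1)/(s+1)$ of $\Phi_{b-1}$ on the two sides of this point. By convexity, $\Phi_{b-1}(|\lambda|)\ge\Phi_b(|\lambda|)$.
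\end{proof}

\subsection{A quadratic bound}

When the first row has full length, much more is true. For $s\ge2$ put
\[
Q_s(b,x)=\frac{x(x+s-1)}{2(s-1)^2}\,N(s-2,b),\qquad E_s(b,x)=\max\{h_s(x),Q_s(b,x)\}.
\]
For $0<x\le b$ we have
\begin{equation}\label{ratio}
\frac{h_s(x)}{Q_s(b,x)}=\prod_{u=1}^{s-2}\frac{x+u}{b+u}\cdot\frac{(u+1)^2}{u(u+2)}.
\end{equation}
We need three properties of these functions.

\smallskip
(a) $Q_2=h_2$ and $Q_s(b,b)=\frac{s}{2(s-1)}h_s(b)$. If $s\le b$, then $E_s(b,s-1)=N(s-2,b)$.

(b) If $s\ge3$, $0<x\le b$ and $h_s(x)\le Q_s(b,x)$, then $b-x\ge(b+s-2)/(s-1)^2$.

(c) If $0\le y\le x-1$ and $x\le b$, then
\[
E_s(b,x)-E_s(b-1,y)\ge Q_s(b,x)-Q_s(b-1,y).
\]

Property (a) is a direct computation. In (b), some factor of \eqref{ratio} is at most $1$. This means $b-x\ge(b+u)/(u+1)^2$ for some $u\le s-2$, and the right side decreases with $u$. For (c), neither $Q_s$ nor the product in \eqref{ratio} decreases when we pass from $(b-1,y)$ to $(b,x)$. Hence $E_s-Q_s$ does not decrease either.

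\begin{prop}\label{quad}
Let $\lambda_1=b\ge\lambda_1'$, $s\ge2$ and $|\lambda|=sb-e$ with $0\le e\le b$. Then $D_s(\lambda)\le E_s(b,e)$, and equality implies that $\lambda$ is special.
\end{prop}

\begin{proof}
We use induction on $|\lambda|$. Put $r=b-e$ and $U=N(s-2,b)$.

\smallskip\noindent\emph{Case 1: $s=2$.}
We have $c(\bar\lambda)\ge r+1=N(1,b)-h_1(e)$, so $D_2(\lambda)\le h_2(e)$ by Lemma \ref{KK}. Equality forces $\bar\lambda=(r)$ or $\bar\lambda=(1^r)$. For $r\ge2$ the latter is excluded, since $c((b,1^r))-c((b,r))=\binom r2>0$.

\smallskip\noindent\emph{Case 2: $s\ge3$ and $\lambda_2=b$.}
Put $p=s-1$. By induction $D_p(\bar\lambda)\le E_p(b,e)$. If $E_p(b,e)=h_p(e)$, then Lemma \ref{KK} gives $D_s(\lambda)\le h_s(e)$. Equality implies that $\bar\lambda$, and hence $\lambda$, is special.

Otherwise $p\ge3$ and $e>0$, and by (a) we can write $Q_p(b,e)=h_p(x)$ with $e<x\le b$. Then $h_p(x)<Q_p(b,x)$, so (b) gives
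\[
b-x\ge\frac{b+p-2}{(p-1)^2}\ge\frac{b+p-1}{p^2}.
\]
Thus $x+p-1\le(b+p-1)(p^2-1)/p^2$, and
\[
\frac{h_s(x)}{h_p(x)}=\frac{x+p}{x+p-1}\cdot\frac{x+p-1}{p+1}
<\frac{e+p}{e+p-1}\cdot\frac{(p-1)(b+p-1)}{p^2}=\frac{Q_s(b,e)}{Q_p(b,e)}.
\]
By Lemma \ref{KK}, $D_s(\lambda)\le h_s(x)<Q_s(b,e)$.

\smallskip\noindent\emph{Case 3: $s\ge3$, $\lambda_2<b$ and $\lambda_1'<b$.}
Put $y=e-s+1$, so that $|\lambda^-|=s(b-1)-y$. Lemma \ref{linear} gives
\begin{equation}\label{firstterm}
N(s-1,b)-c(\bar\lambda)\le\frac{e}{s-1}\,U=Q_s(b,e)-Q_s(b,y).
\end{equation}
If $y<0$, the same lemma gives
\[
D_s(\lambda^-)\le\frac{yb}{s(s-1)}\,U<\frac{ye}{2(s-1)^2}\,U=Q_s(b,y),
\]
and so $D_s(\lambda)<Q_s(b,e)$ by \eqref{recD}. If $y\ge0$, then induction and (c) give
\[
D_s(\lambda)\le Q_s(b,e)-Q_s(b,y)+E_s(b-1,y)\le E_s(b,e).
\]
The second inequality is strict for $y>0$. So equality implies that $y=0$ and that $\lambda^-$ is special. A special partition of $s(b-1)$ with first part $b-1$ and at most $b-1$ rows is a rectangle. Hence $\lambda=(b,(b-1)^{s-1})$, which is special.

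\smallskip\noindent\emph{Case 4: $s\ge3$, $\lambda_2<b$ and $\lambda_1'=b$.}
If $\lambda_2'=b$, apply Case 2 to $\lambda'$. Otherwise the last row of $\lambda$ is a single box. Let $\lambda^0$ be $\lambda^-$ without its last row, and let $\lambda^\dagger$ be $\lambda^-$ without its first column. The conjugate form of \eqref{rec} gives $c(\lambda^-)=c(\lambda^0)+c(\lambda^\dagger)$.

The partition $\lambda^0$ has exactly $b-1$ rows and columns, and $|\lambda^0|=s(b-1)-y$, where now $y=e-s+2$. Also $|\lambda^\dagger|=(s-1)b-(e+1)$, so $c(\lambda^\dagger)\ge\frac{r+s-2}{s-1}U$ by Lemma \ref{linear}. The inequality in \eqref{firstterm} still holds, and we obtain
\[
D_s(\lambda)\le D_s(\lambda^0)+\frac{y-r}{s-1}\,U.
\]
If $y\le0$, then $D_s(\lambda^0)\le0$ by Lemma \ref{linear}. Since $r>0$ or $e>0$, it follows that $D_s(\lambda)<E_s(b,e)$. If $y>0$, then by induction it suffices to prove
\begin{equation}\label{square}
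E_s(b,e)-E_s(b-1,y)>\frac{y-r}{s-1}\,U.
\end{equation}
By (c), the left side is at least
\begin{align*}
Q_s(b,e)-Q_s(b-1,y)&=\frac{(s-2)U}{2(s-1)^2}\Big(2e+1+\frac{y(e+1)}{b+s-2}\Big)\\
&\ge\frac{(s-2)U}{2(s-1)^2}\,(3y+s-r).
\end{align*}
Here we used $2e+1=2y+2s-3$ and $y(e+1)/(b+s-2)\ge y-(r+s-3)$. So \eqref{square} holds whenever $(s-4)y+s(s-2)+sr>0$.

This leaves $s=3$ with $y\ge3r+3$. Then $y=e-1$ and $4e>3b$, so $E_3(b-1,y)=h_3(e-1)$ by \eqref{ratio}. The left side of \eqref{square} is then at least
\[
h_3(e)-h_3(e-1)>\frac{e^2}2\ge\frac{(2e-b-1)(b+1)}2=\frac{y-r}{2}\,U.\qedhere
\]
\end{proof}

For $e\ge s$, this bound is at least as strong as the value of a special partition.

\begin{lemma}\label{compare}
If $2\le s\le e<b$, then $E_s(b,e)\le\max\{h_s(e),\,N(s,b)-\gamma_s(sb-e)\}$.
\end{lemma}

\begin{proof}
We may assume $h_s(e)<Q_s(b,e)$, so that $p=s-1\ge2$. Write $e=us+v$ with $u\ge1$ and $0\le v\le p$. Put $w=u+v$, $r=b-e$ and $U=N(s-2,b)$. We have $\gamma_s(sb-e)=N(s,b-u)-h_{b-u}(v)$, and $N(p,b-i)\ge N(p,b)-iU$. Hence
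\begin{align*}
N(s,b)-\gamma_s(sb-e)&=\sum_{i=0}^{u-1}N(p,b-i)+h_{b-u}(v)\\
&\ge U\Big(\frac{u(b+p)}p-\binom u2\Big)+h_{b-u}(v).
\end{align*}
Subtract $Q_s(b,e)$, multiply by $2p^2/U$ and substitute $e=up+w$. It remains to show that
\begin{equation}\label{cmp}
2up(r+p)-w(w+p)+\frac{2p^2}{U}\,h_{b-u}(v)\ge0.
\end{equation}

Let $u\ge2$. By (b) we have $rp^2\ge b\ge up$, so $rp\ge u$. Also $r\ge1$, so $2upr\ge u^2+up$. Since $w\le u+p$, the first two terms of \eqref{cmp} add up to at least $2p(up-u-p)\ge0$.

If $u=1$ and $v<p$, then $w\le p$ and \eqref{cmp} is clear. If $u=1$ and $v=p$, the first two terms add up to at least $-p-1$. The third is at least $p^2$, since $h_{b-1}(p)=Ub/(b+s-2)\ge U/2$.
\end{proof}

\subsection{Small codimension}

For $e<s-1$ we need a sharper bound, which takes the number of full rows into account.

\begin{lemma}\label{onerow}
Let $\lambda_1=b>\lambda_2$, $\lambda_1'\le b$, $s\ge2$ and $e=sb-|\lambda|\le s-2$. Then $D_s(\lambda)\le0$.
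\end{lemma}

\begin{proof}
By Lemma \ref{linear} we may assume $e\ge1$. Since $|\lambda^-|>s(b-1)$, we have $b\ge\lambda_1'\ge s+1$. Put $U=N(s-2,b)$. Lemma \ref{linear} gives $c(\bar\lambda)\ge N(s-1,b)-U\ge U$.

If $\lambda_1'=b$, apply Proposition \ref{quad} to the conjugate of $\lambda^-$. By (a),
\[
c(\lambda^-)\ge N(s,b)-E_s(b,s-1)=N(s,b)-U,
\]
and \eqref{rec} finishes the proof.

If $\lambda_1'<b$, put $t=b-1\ge s+1$, and apply Proposition \ref{quad} to $\lambda^-$ with $s+1$ in place of $s$. As $st<|\lambda^-|\le(s+1)t$, we get
\[
c(\lambda^-)-N(s,t)\ge h_{s+1}(t)-E_{s+1}(t,t-1).
\]
Now $h_{s+1}(t)-h_{s+1}(t-1)=h_s(t)$, and by (a)
\[
h_{s+1}(t)-Q_{s+1}(t,t)=\frac{s-1}{2s}\cdot\frac{t+s}{s+1}\,h_s(t)\ge\frac{s-1}{s+1}\,h_s(t).
\]
Therefore
\[
c(\lambda^-)-N(s,t)\ge\frac{s-1}{s+1}\,h_s(t)=\frac{t(t+1)}{s(s+1)}\,U\ge U.
\]
Adding $c(\bar\lambda)\ge N(s-1,b)-U$ gives $c(\lambda)\ge N(s,b)$.
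\end{proof}

\begin{lemma}\label{small}
Let $\lambda$ have exactly $f$ parts equal to $b=\lambda_1$, and let $1\le s\le\lambda_1'$. Put $e=sb-|\lambda|$ and $i=s-f$. Assume that $e\ge1$, so that $i\ge1$, and that
\begin{equation}\label{height}
\lambda_1'-s+\max\{e,i\}<b.
\end{equation}
\begin{enumerate}
\item If $i>e$, then $D_s(\lambda)\le0$.
\item If $i=e$, then $D_s(\lambda)\le N(e-1,b)$, with equality only if $\lambda$ is special.
\item If $i\le e$ and $M\ge\max\{s,b\}$, then
\[
D_s(\lambda)\le T(s,e,i):=N(i-1,M)\prod_{u=i}^{e-1}\frac{s+u}{u}=N(e-1,s)\,\frac{N(i-1,M)}{N(i-1,s)}.
\]
The inequality is strict if $1<i<e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=(b^f,\tau)$. Then $|\tau|=ib-e$, and by \eqref{height} $\tau$ has fewer than $b$ rows and fewer than $b$ columns.

(1) Lemma \ref{onerow} gives $D_{i+1}((b,\tau))\le0$. Now apply Lemma \ref{KK} repeatedly with $x=0$.

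(2) Here $|\tau|=i(b-1)$. Lemmas \ref{linear} and \ref{KK} give $D_{i+j}(((b-1)^j,\tau))\le0$ for all $j\ge1$. By \eqref{recD}, Proposition \ref{quad} and (a),
\[
D_s(\lambda)\le D_{e+1}((b,\tau))\le N(e-1,b).
\]
Equality implies that $(b,\tau)$, and hence $\lambda$, is special.

(3) By (2) we may assume $i<e$, and we use induction on $|\lambda|$. For $\lambda^-$ the parameters $b,e,i$ become $b-1$, $e-i$ and some $i^-$ with $1\le i^-\le i$. Condition \eqref{height} still holds. The quotient $N(i-1,M)/N(i-1,s)$ is non-decreasing in $i$. So (1) or the induction hypothesis gives
\[
D_s(\lambda^-)\le T(s,e,i)\prod_{u=e-i}^{e-1}\frac u{s+u}\le\frac{e-i}{s+e-1}\,T(s,e,i).
\]
We claim that
\[
N(s-1,b)-c(\bar\lambda)\le T(s-1,e,i)=\frac{s+i-1}{s+e-1}\,T(s,e,i),
\]
with strict inequality for $i>1$. For $f\ge2$ this is the induction hypothesis for $\bar\lambda$. For $f=1$ we have $s-1=i$, and Lemma \ref{linear} bounds the left side by
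\[
\frac ei\,N(i-1,b)=N(i-1,b)\prod_{u=i}^{e-1}\frac{1+u}{u}\le T(i,e,i),
\]
strictly for $i>1$. Adding the two estimates in \eqref{recD} proves (3).
\end{proof}

\section{Schubert cycles with minimal spanning dimension}\label{minimal}

In this section we determine the Schubert cycles of dimension $d$ with the smallest span.

\begin{thm}\label{special}
If $\lambda$ is not special, then the smallest box containing $\lambda$ also contains a special partition $\mu$ with $|\mu|=|\lambda|$ and $c(\mu)<c(\lambda)$.
\end{thm}

\begin{proof}
After conjugation we may assume $b=\lambda_1\ge\lambda_1'$. Write $d=|\lambda|=sb-e$ with $0\le e<b$. Then $2\le s\le\lambda_1'$. Both $\rho_b(d)$ and $\rho_s(d)'$ fit in the $s\times b$ box, so it suffices to show that
\[
D_s(\lambda)<\max\{h_s(e),\,N(s,b)-\gamma_s(d)\}.
\]
For $e=0$ this is Proposition \ref{quad}. For $e\ge s$ it follows from Proposition \ref{quad} and Lemma \ref{compare}.

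Let $1\le e<s$. Then $N(s,b)-\gamma_s(d)=N(e-1,b)$, and Lemma \ref{small} applies with $M=b$. If $i\ge e$, use parts (1) and (2). If $1<i<e$, then $D_s(\lambda)<T(s,e,i)\le T(s,e,e)=N(e-1,b)$. If $i=1<e$, then $\lambda$ has more than $s$ rows, since $\lambda\neq\rho_b(d)$. So $s<b$, and $D_s(\lambda)\le N(e-1,s)<N(e-1,b)$.
\end{proof}

Most special partitions can be discarded as well.

\begin{prop}\label{list}
For $1\le d\le l(m-l)$, the minimum of $c(\lambda)$ over all partitions of $d$ in the $l\times(m-l)$ box is the number $C(d)$ in \eqref{formula}.
\end{prop}

\begin{proof}
Put $b=m-l$. The terms in \eqref{formula} come from $\rho_b(d)$ and from the $\rho_t(d)'$ that fit in the box. By Theorem \ref{special} it remains to show $\gamma_t(d)\ge C(d)$ when $\rho_t(d)$ fits in the box and has $s\ge2$ rows.

Fix $s$, and let $t$ run through the integers with $d/s\le t\le\min\{b,d/(s-1)\}$. On this range $\gamma_t(d)=N(s,t)-h_s(st-d)$, so
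\[
\frac{\gamma_{t+1}(d)-\gamma_t(d)}{h_{s-1}(t+2)}=1-\sum_{i=1}^s\prod_{u=0}^{s-2}\frac{st-d+i+u}{t+2+u}.
\]
Every factor in the products is positive and increases with $t$. Hence the minimum of $\gamma_t(d)$ is attained at an end of the range, and we take $t$ to be such an end.

If $t=b$ or $t\le l$, then $\gamma_t(d)$ occurs in \eqref{formula}. So assume $s\le l<t<b$. At the lower end we have $e=st-d<s$, and
\[
\gamma_s(d)=N(s,t)-h_t(e)\le N(s,t)-h_s(e)=\gamma_t(d).
\]
At the upper end we have $r=d-(s-1)t<s-1$, and
\[
\gamma_{s-1}(d)=\sum_{z=0}^rN(s-1-z,t)\le\sum_{z=0}^rN(s-1,t-z)=\gamma_t(d).
\]
In the first case $d\le sb$, and in the second $d\le(s-1)b$. So in each case the left side occurs in \eqref{formula}.
\end{proof}

Removing a corner box lowers $c(\lambda)$, so $C(d)$ is strictly increasing in $d$.

\begin{cor}\label{two}
If $m\ge4l$, then $C(d)=\min\{\gamma_{m-l}(d),\gamma_s(d)\}$, where $s=\lceil d/(m-l)\rceil$.
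\end{cor}

\begin{proof}
For $s=1$ both terms equal $d+1$, the least possible value. Let $2\le s<t\le l$. Write $d=(s+1)w-e$ with $0\le e\le s$. Then
\[
w>\frac{(s-1)(m-l)}{s+1}\ge\max\{l,3s-3\}.
\]
So $\rho_t(d)$ fits in the $w\times w$ box, and Lemma \ref{linear} gives $\gamma_t(d)\ge R\,N(s,w)$ with $R=(w+s+1-e)/(s+1)$. On the other hand, with $j=\lceil(w-e)/s\rceil\ge1$,
\[
\gamma_s(d)\le N(s,w+j)=P\,N(s,w),\qquad P=\prod_{i=1}^j\Big(1+\frac s{w+i}\Big).
\]
We check that $P<R$. We have $R\ge(w+1)/(s+1)\ge5/3$, and for $j\ge2$ also $R\ge(sj+2)/(s+1)\ge(2j+2)/3$. Since $w\ge3s-2$, the first factor of $P$ is at most $7/5$ and the others are at most $4/3$. This settles $j\le3$. For $j\ge4$ we use $w>s(j-1)$ to get $P<(1+\frac1{j-1})^j\le(4/3)^4<10/3$.
\end{proof}

\begin{exa}
(1) For $l=2$ and $d>m-2$, the two terms of \eqref{formula} are the functions $c_1(d)$ and $c_2(d)$ of \cite[Section 7]{HJR}.

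(2) For $G(3,6)$ the values $C(0),\dots,C(9)$ are $1,2,3,4,6,9,10,16,19,20$, in agreement with the tables of \cite{HJR}.

(3) For $G(4,10)$ and $d=16$ we have $\gamma_6=80$, $\gamma_3=77$ and $\gamma_4=70$. So the two terms of Corollary \ref{two} are not enough in general.

(4) The constant $4$ in Corollary \ref{two} cannot be replaced by $3$. Take $m=3l$ with $l$ large and $d=(l-2)(2l-3)$, so that $s=l-3$. The quotients of $\gamma_{2l}(d)$, $\gamma_s(d)$ and $\gamma_{s+1}(d)$ by $N(s,2l)$ tend to $1$, $80/81$ and $8/9$.
\end{exa}

\section{Linear sections with maximal Krull dimension}\label{Krull}

In this section we pass from Schubert cycles to arbitrary subvarieties. The use of Borel's fixed point theorem is taken from \cite[Section 7]{HJR}, where it is credited to T.~Ekedahl.

\begin{lemma}\label{borel}
Let $F$ be algebraically closed, and let $X\subset G(l,m)$ be an irreducible subvariety of dimension $d$. Then $\dim L(X)\ge C(d)$. If equality holds, then $X$ has the class of a Schubert cycle $S_\lambda$ with $c(\lambda)=C(d)$.
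\end{lemma}

\begin{proof}
Put $K=\dim L(X)$, and let $B$ be the stabilizer of the flag. Consider the closure of the $B$-orbit of $(X,L(X))$ in the product of the Hilbert scheme of $G(l,m)$ and the Grassmannian of $K$-spaces in $\wedge^lV$. It is projective, so it contains a $B$-fixed point $(X_0,L_0)$. Here $X_0$ is a $d$-dimensional subscheme of $\PP(L_0)\cap G(l,m)$ with the same class as $X$.

The torus weights of $\wedge^lV$ are distinct, so $L_0=L(S_I)$ for a grid $I$ with $|I|=K$. Since $\dim S_I\ge d$, this grid contains a partition $\lambda$ of $d$. Hence $K\ge c(\lambda)\ge C(d)$. If equality holds, then $I=[\lambda]$. So $X_0$ is a $d$-dimensional subscheme of the integral scheme $S_\lambda$, and $X_0=S_\lambda$.
\end{proof}

The spans of Schubert cycles are defined over the prime field, and dimension does not change under field extension. Lemma \ref{borel} and Proposition \ref{list} therefore give our main result.

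\begin{thm}\label{main}
Let $F$ be any field, let $1\le l\le m-l$ and $1\le K\le\binom ml$. The maximal Krull dimension $d(K)$ of a section of $G(l,m)$ by a linear space of projective dimension $K-1$ is the largest $d\le l(m-l)$ with $C(d)\le K$, where $C(d)$ is given by \eqref{formula}.
\end{thm}

\begin{rem}
Fix $l\ge2$, and let $m\to\infty$ with $K/k\to\xi\in(0,1]$. If $d/m\to l-\epsilon$ with $0\le\epsilon<1$, then $C(d)/k\to\min\{1-\epsilon^l,(1-\epsilon/l)^l\}$. Hence
\[
\frac{d(K)}m\longrightarrow\max\big\{l-(1-\xi)^{1/l},\ l\,\xi^{1/l}\big\}.
\]
The two terms cross at a point $\xi_l\in(0,1)$. The value $\xi_2=0.36$ is the threshold found in \cite[Section 5]{HJR}. One has $\xi_3\approx0.3627$, and $\xi_l\to\exp(-1)$.
\end{rem}

Next we describe the case of equality in Lemma \ref{borel}.

\begin{thm}\label{class}
Let $F$ be algebraically closed, and let $X\subset G(l,m)$ be irreducible of dimension $d\ge1$ with $\dim L(X)=C(d)$. Then $X$ is a special Schubert cycle with respect to some flag, or a hyperplane section of a sub-Grassmannian.
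\end{thm}

By Lemma \ref{borel} and Theorem \ref{special}, $X$ has the class of a special cycle $S_\lambda$. What remains is a rigidity statement. Over the complex numbers the rigid Schubert classes were determined by Coskun \cite{Co}. We give an argument of the same kind that works in every characteristic. It uses Kleiman's theorem \cite{Kl} that general translates intersect properly. Recall that every subvariety has a non-zero class, with non-negative coefficients in the Schubert basis. So a proper intersection whose class is a single Schubert class is irreducible, with multiplicity one.

\begin{proof}
\emph{Step 1.} We show that, for any $\lambda$ and in any Grassmannian of $l$-spaces, the members of an irreducible variety $X$ of class $[S_\lambda]$ lie in a common space of dimension $l+\lambda_1$. By duality they then also contain a common space of dimension $l-\lambda_1'$.

Let $Y\subset\PP(V)$ be the union of the $\PP(W)$ with $W\in X$. It is an irreducible variety. For a general $A\subset V$ of codimension $l-1+j$, put $\Omega_A=\{W\mid W\cap A\ne0\}$. By Pieri's rule, $X\cap\Omega_A$ is empty for $j>\lambda_1$ and has class $[S_{\bar\lambda}]$ for $j=\lambda_1$. Hence $\dim Y=l-1+\lambda_1$.

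For $j=\lambda_1$, the set $Y\cap\PP(A)$ consists of $\deg Y$ points. Every $W$ in $X\cap\Omega_A$ passes through one of them. Since $X\cap\Omega_A$ is irreducible, all these $W$ pass through the same point $y$. If there were a second point $y'$, some $W\in X$ would pass through both, and the line $yy'$ would lie in the finite set $Y\cap\PP(A)$. So $Y$ is linear.

\emph{Step 2.} Now let $\lambda$ be special. Up to duality, $\lambda=(t^{s-1},t-e)$ with $0\le e<t$, where $e=0$ if $s=1$. By Step 1, $X$ lies in a sub-Grassmannian $G(s,V')$ with $\dim V'=s+t$, and it has codimension $e$ there. If $e=0$ we are done. If $e=1$, then $X$ is a divisor in the hyperplane class, hence a hyperplane section.

Let $e\ge2$. For $H$ in a dense open set $\mathcal U$ of $(s+e)$-spaces in $V'$, the intersection $X\cap G(s,H)$ has the class of the partition $(e^{s-1})$. By Step 1 it equals $\{W\mid p(H)\subset W\subset H\}$ for a line $p(H)$.

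Fix $H\in\mathcal U$ and put $p=p(H)$. Suppose $H'\in\mathcal U$ contains $p$ and meets $H$ in codimension one. Every $W$ with $p\subset W\subset H\cap H'$ contains $p(H')$. These $W$ have only $p$ in common, because $\dim H\cap H'>s$. Hence $p(H')=p$.

Consider the chains of a fixed length that start at $H$, and in which each step replaces an $(s+e)$-space by one containing a chosen hyperplane of it through $p$. They form an irreducible variety. The chains inside $\mathcal U$ form an open subset, which contains the constant chain. Long chains reach every $(s+e)$-space through $p$. So $p(H')=p$ for a dense set of such spaces $H'$, and $X$ contains every $W$ through $p$.

Let $Z\subset\PP(V')$ be the closed set of all points with this last property. Then $Z\cap\PP(H)$ is the single point $p(H)$ for every $H\in\mathcal U$. Hence $Z$ contains a linear space $\PP(A)$ of dimension $t-e$. So $X\supset\Omega_A$, and equality holds since both have codimension $e$.
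\end{proof}

\section{Applications to codes}\label{codes}

Let $F=F_q$. The Grassmann code $C(l,m)$ has length $n=\#G(l,m)(F_q)$ and dimension $k$. Its higher weights $d_r$, with $d_0=0$, are determined by the rule that $n-d_{k-K}$ is the maximal number of rational points in a section of $G(l,m)$ by a rational $\PP^{K-1}$.

\begin{cor}\label{weights}
Assume that $q>\deg G(l,m)$.
\begin{enumerate}
\item For $1\le K\le k$ we have $q^{d(K)}\le n-d_{k-K}<q^{d(K)+1}$.
\item For $1\le d\le l(m-l)$, the number $n-d_{k-C(d)}$ is the largest of the values
\[
g_{[\lambda]}(q)={s+t\brack s}_q-q^{s(t-e+1)}{s+e-1\brack s}_q.
\]
Here $\lambda$ runs through the partitions $\rho_t(d)$ and $\rho_t(d)'$ that fit in the $l\times(m-l)$ box and have $\gamma_t(d)=C(d)$, and $d=st-e$ with $0\le e<t$.
\end{enumerate}
\end{cor}

\begin{proof}
By B\'ezout's inequality, the degrees of the components of a linear section add up to at most $\Delta=\deg G(l,m)$. A projective algebraic set of dimension $j$ with this property has at most $\Delta(1+q+\dots+q^j)$ rational points \cite{LR}, and this is less than $q^{j+1}$. A Schubert cycle of dimension $j$ has at least $q^j$ points. This proves (1).

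For $K=C(d)$ it follows that an optimal section has a $d$-dimensional component $X$ over $\overline F_q$. By Lemma \ref{borel}, $X$ spans the given linear space. The varieties in Theorem \ref{class} are cut out by their spans, so $X$ is the whole section and is defined over $F_q$. The smallest sub-Grassmannian containing $X$ is then rational, and so is the space $A$ when $e\ge2$. Hence $X$ has $g_{[\lambda]}(q)$ points if $e\neq1$. If $e=1$, it has at most $g_{[\lambda]}(q)$ points, because $C(s,s+t)$ has minimum distance $q^{st}$ \cite{N}.
\end{proof}

One would like to know the optimal Schubert unions for the remaining $K$ as well. Call a grid \emph{optimal} if its polynomial $g_I$ is lexicographically maximal, starting from the highest degree, among the grids of the same size.

For $l=2$, an optimal grid is obtained by filling up layers, either $a_1=1,2,\dots$ or $a_l=l,l+1,\dots$ \cite[Proposition 5.3]{HJR}. For any $l$, and however the last layer is filled, a grid built in this way contains, or is contained in, one of the two grids
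\[
I_1=[((m-l)^{l-1})],\qquad I_2=[((m-l-1)^l)].
\]
These belong to $G(l-1,m-1)$ and $G(l,m-1)$. No such rule is valid for $l\ge3$. The example below is similar in spirit to the counterexample of Ahlswede and Cai \cite{AC} to Kleitman's edge-isoperimetric conjecture.

\begin{prop}\label{layers}
Fix $l\ge3$. Let $m=l+t+3$ with $t$ large, and let $K=N(l,t)+3t+8$. Then no optimal grid of size $K$ contains, or is contained in, $I_1$ or $I_2$.
\end{prop}

\begin{proof}
The grid $I=[(t^l)]\cup[(t+3,t+2)]$ has size $K$. Let $J$ be an optimal grid of this size. Then $J$ contains a partition $\lambda$ of $lt$, and all parts of $\lambda$ are $t+O(1)$. If $\lambda\neq(t^l)$, then $\lambda_1\ge t+1$ and
\[
c(\lambda)=N(l,\lambda_1)-O(t^{l-2})\ge N(l,t)+N(l-1,t+1)-O(t^{l-2})>K,
\]
which is impossible. So $J\supset[(t^l)]$, and $J$ has $3t+8$ further elements. Comparison with $I$ shows that one of them, say $\mu$, has $|\mu|\ge2t+5$.

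We count the subpartitions of $\mu$ outside $[(t^l)]$. Fix $j\ge1$ and let $w$ be large. By Proposition \ref{list}, a partition of at least $w+j$ in the $(l-1)\times w$ box has at least $\gamma_w(w+j)$ subpartitions, because the other terms of \eqref{formula} grow at least quadratically in $w$.

If $\mu_1=t+1$, the count is $c(\bar\mu)\ge\gamma_{t+1}(t+4)=4t+2$. If $\mu_1=t+2$, then $|\bar\mu|\ge t+3$, and $\bar\mu|_{t+1}$ has size at least $t+2$. The count is then
\[
c(\bar\mu)+c(\bar\mu|_{t+1})\ge(2t+5)+(2t+3).
\]
Both numbers exceed $3t+8$, so $\mu_1=t+3$. Thus $J\not\subset I_2$, and $J\not\subset I_1$ because $(t^l)\in J$. Finally, each of $I_1$ and $I_2$ has at least $3t+9$ elements outside $[(t^l)]$, so $J$ contains neither.
\end{proof}

Theorem \ref{main} gives the degree of the optimal polynomial $g_I$ for every $K$, and Theorem \ref{special} identifies the optimal grids for $K=C(d)$. For $l\ge3$ and other $K$, we have no explicit description of the coefficients.

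\end{document}
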